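\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ol}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\La}{\Lambda}
\newcommand{\Lat}{\Lambda_{\theta}^{\theta'}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Boundary Data Maps from One Green Identity]
{Boundary Data Maps on a Compact Interval \\ from One Green Identity}
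\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the three principal results of Clark,
Gesztesy, and Mitrea on Robin-to-Robin maps for Schr\"odinger operators on $[0,R]$:
the resolvent representation, the Herglotz property with its integral
representation, and the Krein-type resolvent formulas. The potential is only
assumed integrable. Apart from the Herglotz property, both the potential and the
boundary angles may be complex.

The proof rests on one bilinear Green identity that is valid for every pair of
separated boundary traces, degenerate pairs included. It needs neither the theory
of boundary triples, nor the representation theorem for Herglotz functions, nor
high-energy asymptotics. It also gives the representing measure explicitly and
combines the three Krein-type formulas into one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
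\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $R>0$ and a complex-valued potential $V\in L^1((0,R);dx)$, and put
\begin{equation}
\tau=-\frac{d^2}{dx^2}+V, \quad
\cD=\big\{f \,\big|\, f,f'\in AC([0,R]);\ \tau f\in L^2((0,R);dx)\big\}.
\end{equation}
Each pair of angles $\te=(\te_0,\te_R)\in\bbC^2$ determines a boundary trace map
\begin{equation}
\ga_\te f=\begin{bmatrix} \cos(\te_0)f(0)+\sin(\te_0)f'(0)\\
\cos(\te_R)f(R)-\sin(\te_R)f'(R)\end{bmatrix}, \quad f\in C^1([0,R]),
\end{equation}
a diagonal matrix $S_\te=\diag(\sin(\te_0),\sin(\te_R))$, and a Schr\"odinger
operator
\begin{equation}
H_\te f=\tau f, \quad f\in\dom(H_\te)=\{g\in\cD \,|\, \ga_\te g=0\},
\end{equation}
in $L^2((0,R);dx)$. If $z$ lies in the resolvent set $\rho(H_\te)$ and $c\in\bbC^2$,
the problem
\begin{equation} \label{1.4}
\tau u=zu, \quad u\in\cD, \quad \ga_\te u=c,
\end{equation}
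has exactly one solution, which we denote by $u=P_\te(z)c$. Given a second pair
$\te'\in\bbC^2$, the \emph{boundary data map} is the $2\times2$ matrix
\begin{equation}
\Lat(z)=\ga_{\te'}P_\te(z), \quad z\in\rho(H_\te).
\end{equation}
These maps were studied by Clark, Gesztesy, and Mitrea \cite{CGM10}, who obtained
three principal results about them. Our aim is a short proof of all three.

Section \ref{s2} supplies the tool, a Green identity for the two traces $\ga_\te$
and $\ga_{\te'}$. Its main feature is that the boundary data are prescribed in the
form $S_{\te'-\te}\,a$, so that $S_{\te'-\te}$ is never inverted.

In Section \ref{s3}, one substitution into this identity gives the resolvent
representation of \cite[Theorem 3.5]{CGM10},
\begin{equation}
\Lat(z)S_{\te'-\te}
=\ga_{\te'}\big[\ga_{\ol{\te'}}\,(H_\te^*-\ol zI)^{-1}\big]^*.
\end{equation}

Section \ref{s4} begins with the linear fractional transformation of
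\cite[Theorem 4.1]{CGM10}. For real $V,\te,\te'$, two further substitutions and
Parseval's identity then give
\begin{equation}
\Lat(z)S_{\te'-\te}=\Xi+\sum_{n\in\bbN}
\bigg(\frac{1}{E_n-z}-\frac{E_n}{1+E_n^2}\bigg)
(\ga_{\te'}\psi_n)(\ga_{\te'}\psi_n)^*, \quad \Xi=\Xi^*,
\end{equation}
where $E_n$ and $\psi_n$ are the eigenvalues and normalized eigenfunctions of
$H_\te$. This is the Herglotz representation of \cite[Theorem 4.6]{CGM10}, with the
measure made explicit.

In Section \ref{s5} we obtain one Krein-type formula for all $\te,\te'\in\bbC^2$.
It contains the three formulas of \cite[Theorem 5.3]{CGM10}, the first of which is
\begin{align}
\begin{split}
(H_{\te'}-zI)^{-1}&=(H_\te-zI)^{-1}
-\big[\ga_{\ol{\te'}}\,(H_\te^*-\ol zI)^{-1}\big]^*S_{\te'-\te}^{-1} \\
&\hspace*{3.2cm}\times\big[\Lat(z)\big]^{-1}\big[\ga_{\te'}(H_\te-zI)^{-1}\big].
\end{split}
\end{align}
Section \ref{s6} compares our argument with the earlier ones.

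The study of boundary data maps was continued in \cite{GZ12} and, for real
coefficients and all self-adjoint boundary conditions, in \cite{CGNZ14}. The work
closest in method to ours is the theory of boundary triples; see \cite{BHS20},
\cite{DM91} for symmetric operators and \cite{Be23}, \cite{BMNW08}, \cite{MM02} for
adjoint pairs. Related treatments of resolvent differences appear in \cite{AP05},
\cite{LS20}. The use of a bilinear pairing for complex potentials is an established
device, developed systematically in \cite{DG20}. No result of these works is used in
our proofs. Beyond elementary calculus and Hilbert space theory, we rely on two
textbook facts:
\begin{itemize}
\item[(A)] For each $z\in\bbC$, the space $\cN_z=\{u\in\cD\,|\,\tau u=zu\}$ is
mapped bijectively onto $\bbC^2$ by $u\mapsto(u(0),u'(0))$ (cf.\
\cite[Chs.\ 1, 2]{Ze05}).
\item[(B)] A compact self-adjoint operator in a separable, infinite-dimensional
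Hilbert space has an orthonormal basis of eigenvectors, and its eigenvalues are real
and tend to zero (cf.\ \cite[Theorem VI.16]{RS80}).
\end{itemize}

We close the introduction with our conventions. We write $L^2=L^2((0,R);dx)$. The
scalar products in $L^2$ and $\bbC^2$ are both denoted by $(\cdot,\cdot)$ and are
linear in the second entry. Their bilinear counterparts are
\begin{equation}
\langle f,g\rangle=\int_0^R dx\,f(x)g(x), \quad a\cdot b=a_0b_0+a_Rb_R,
\end{equation}
the components of vectors in $\bbC^2$ being labeled by $0$ and $R$. The Wronskian is
$W(f,g)=fg'-f'g$, and $\bbC_+$ is the open upper half-plane. For a matrix $M$ we put
$\Re(M)=(M+M^*)/2$ and $\Im(M)=(M-M^*)/(2i)$. Angles range over all of $\bbC$; by
periodicity this is equivalent to using the strip $0\leq\Re(\te_j)<2\pi$ of
\cite{CGM10}. References to \cite{CGM10} are to its arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
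\section{Boundary Value Problems and a Green Identity for Two Traces} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first check that the objects just introduced are well-defined. The kernel of
$\ga_\te|_{\cN_z}$ is $\ker(H_\te-zI)$, and $\dim(\cN_z)=2$ by (A). So if $z$ is not
an eigenvalue of $H_\te$, then $\ga_\te|_{\cN_z}$ is a bijection onto $\bbC^2$. Its
inverse is $P_\te(z)$, and therefore
\begin{equation} \label{2.1}
u=P_\te(z)\ga_\te u, \quad \ga_{\te'}u=\Lat(z)\ga_\te u, \quad u\in\cN_z.
\end{equation}
If $z\in\rho(H_\te)\cap\rho(H_{\te'})$, then $\Lat(z)$ is a composition of two
bijections and hence invertible.

For fixed $\te,\te'\in\bbC^2$ and $z\in\rho(H_\te)$, we use the abbreviations
\begin{equation}
S=S_{\te'-\te}, \quad G(z)=(H_\te-zI)^{-1}, \quad K(z)=P_\te(z)S
\end{equation}
throughout. Thus $K(z)\colon\bbC^2\to L^2$ takes its values in $\cN_z$, and
\begin{equation} \label{2.3}
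\ga_\te K(z)=S, \quad \ga_{\te'}K(z)=\Lat(z)S.
\end{equation}

The following identity is the basis of the paper:

\begin{lemma} \label{l2.1}
Let $\te,\te'\in\bbC^2$. Suppose that $f,g\in\cD$ and $a,b\in\bbC^2$ satisfy
$\ga_\te f=Sa$ and $\ga_\te g=Sb$. Then
\begin{equation} \label{2.4}
\langle\tau f,g\rangle-\langle f,\tau g\rangle
=(\ga_{\te'}f)\cdot b-a\cdot(\ga_{\te'}g).
\end{equation}
\end{lemma}
\begin{proof}
Since $W(f,g)'=(\tau f)g-f(\tau g)$ a.e., the left-hand side of \eqref{2.4} equals
$W(f,g)(R)-W(f,g)(0)$. With $s=\sin(\te_0'-\te_0)$, the hypothesis gives
\begin{equation} \label{2.5}
\begin{bmatrix} sa_0 & sb_0\\ (\ga_{\te'}f)_0 & (\ga_{\te'}g)_0\end{bmatrix}
=\begin{bmatrix}\cos(\te_0)&\sin(\te_0)\\ \cos(\te_0')&\sin(\te_0')\end{bmatrix}
\begin{bmatrix} f(0)&g(0)\\ f'(0)&g'(0)\end{bmatrix}.
\end{equation}
If $s\neq0$, we take determinants and cancel $s$ to get
\begin{equation} \label{2.6}
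-W(f,g)(0)=(\ga_{\te'}f)_0\,b_0-a_0\,(\ga_{\te'}g)_0.
\end{equation}
If $s=0$, the two rows of the first factor on the right of \eqref{2.5} are nonzero
and equal up to sign. The matrix on the left is then zero and the last factor is
singular, so both sides of \eqref{2.6} vanish. At $x=R$ the same argument applies
with $-f',-g'$ in place of $f',g'$ and gives
$W(f,g)(R)=(\ga_{\te'}f)_R\,b_R-a_R\,(\ga_{\te'}g)_R$. Adding this to \eqref{2.6}
proves \eqref{2.4}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Resolvent Representation} \label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first principal result needs no advance knowledge of $H_\te^*$, since the proof
also computes its resolvent.

\begin{theorem}[{cf.\ \cite[Theorem 3.5]{CGM10}}] \label{t3.1}
Let $\te,\te'\in\bbC^2$ and $z\in\rho(H_\te)$. Then $H_\te$ is densely defined, and
\begin{align}
\big[\ga_{\ol{\te'}}\,(H_\te^*-\ol zI)^{-1}\big]^*&=P_\te(z)S_{\te'-\te},
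\label{3.1}\\
\ga_{\te'}\big[\ga_{\ol{\te'}}\,(H_\te^*-\ol zI)^{-1}\big]^*&=\Lat(z)S_{\te'-\te}.
\label{3.2}
\end{align}
\end{theorem}
\begin{proof}
Write $G=G(z)$ and $K=K(z)$. For $h,k\in L^2$ and $b\in\bbC^2$, apply Lemma
\ref{l2.1} to $f=Gh$ and $g=Gk+Kb$, with $a=0$. Since $(\tau-z)f=h$ and
$(\tau-z)g=k$, this gives
\begin{equation} \label{3.3}
\langle h,Gk+Kb\rangle-\langle Gh,k\rangle=(\ga_{\te'}Gh)\cdot b.
\end{equation}
For $b=0$, \eqref{3.3} says that $G^*h=\ol{G\ol h}$. In particular, $G^*$ is
injective, so the range $\dom(H_\te)$ of $G$ is dense, and
$G^*=(H_\te^*-\ol zI)^{-1}$. For $k=0$, and with $\ol h$ in place of $h$,
\eqref{3.3} now reads
\begin{equation}
(h,Kb)=\big(\ga_{\te'}G\ol h\,\big)\cdot b=\big(\ga_{\ol{\te'}}\,G^*h,b\big).
\end{equation}
Hence $\ga_{\ol{\te'}}\,G^*=K^*$, which is \eqref{3.1}. Applying $\ga_{\te'}$ and
using \eqref{2.3} gives \eqref{3.2}.
\end{proof}

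\begin{remark}
Two special statements are also recorded in \cite[Theorem 3.5]{CGM10}. For
$\te'=\te+(\pi/2,\pi/2)$ one has $S=I_2$, so \eqref{3.2} represents the generalized
Dirichlet-to-Neumann map $\Lat(z)$ itself. That map is unchanged under
$\te\mapsto\te+(\pi,\pi)$, because both traces change sign. Formulas of this type
for partial differential operators go back to Amrein and Pearson \cite{AP04}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear Fractional Transformations and the Herglotz Representation}
\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{CGM10} the Herglotz property is derived with the help of the following
transformation law. We do not need it for that purpose, but include its short proof.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{CGM10}}] \label{t4.1}
Let $\te,\te',\de,\de'\in\bbC^2$, with $S_{\de'-\de}$ invertible, and let
$z\in\rho(H_\te)\cap\rho(H_\de)$. Then
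\begin{equation} \label{4.1}
\Lat(z)=S_{\de'-\de}^{-1}
\big[S_{\de'-\te'}+S_{\te'-\de}\La_\de^{\de'}(z)\big]
\big[S_{\de'-\te}+S_{\te-\de}\La_\de^{\de'}(z)\big]^{-1}S_{\de'-\de}.
\end{equation}
\end{theorem}
\begin{proof}
The addition formula for the sine gives
$S_{\de'-\de}\ga_\te=S_{\de'-\te}\ga_\de+S_{\te-\de}\ga_{\de'}$, and likewise with
$\te'$ in place of $\te$. Applied to $P_\de(z)$, these relations identify the two
brackets in \eqref{4.1} as $S_{\de'-\de}\La_\de^{\te'}(z)$ and
$S_{\de'-\de}\La_\de^{\te}(z)$. The latter is invertible, and
$\La_\de^{\te'}(z)=\Lat(z)\La_\de^{\te}(z)$ by \eqref{2.1}.
\end{proof}

For the rest of this section, $V$ is real-valued and $\te,\te'\in\bbR^2$. The next
lemma is the classical Sturm--Liouville expansion theorem. We recall its usual proof
to keep the paper self-contained.

\begin{lemma} \label{l4.2}
The operator $H_\te$ is self-adjoint, and $L^2$ has an orthonormal basis
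$\{\psi_n\}_{n\in\bbN}$ with $H_\te\psi_n=E_n\psi_n$, $E_n\in\bbR$, and
$|E_n|\to\infty$. In particular, $\rho(H_\te)=\bbC\backslash\{E_n\}_{n\in\bbN}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l2.1} with $a=b=0$, $H_\te$ is symmetric. As $L^2$ is separable, some
$\mu\in\bbR$ is not an eigenvalue. Choose $\phi_1,\phi_2\in\cN_\mu$ with
$W(\phi_1,\phi_2)=1$, and let
\begin{equation}
(Th)(x)=\int_0^x dy\,[\phi_1(x)\phi_2(y)-\phi_2(x)\phi_1(y)]h(y), \quad h\in L^2.
\end{equation}
Then $Th\in\cD$ and $(\tau-\mu)Th=h$. Moreover, $T$ is Hilbert--Schmidt and
$\ga_\te T$ is bounded. Thus $(H_\te-\mu I)^{-1}=T-P_\te(\mu)\ga_\te T$ is compact,
injective, and self-adjoint, and (B) applies to it.
\end{proof}

We can now prove the second principal result.

\begin{theorem}[{cf.\ \cite[Theorem 4.6]{CGM10}}] \label{t4.3}
Let $V$ be real-valued and $\te,\te'\in\bbR^2$. Put $M(z)=\Lat(z)S_{\te'-\te}$ and
$v_n=\ga_{\te'}\psi_n$, and define a nonnegative matrix-valued measure by
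$\Sigma(B)=\sum_{E_n\in B}v_nv_n^*$ for bounded Borel sets $B\subset\bbR$. Then $M$
is analytic on $\rho(H_\te)$, and
\begin{align}
&M(z)=\Xi+\int_\bbR d\Sigma(\lambda)
\bigg(\frac{1}{\lambda-z}-\frac{\lambda}{1+\lambda^2}\bigg),
\quad z\in\rho(H_\te), \label{4.3}\\
&\Xi=\Re(M(i))=\Xi^*, \quad
\int_\bbR\frac{d\|\Sigma\|(\lambda)}{1+\lambda^2}<\infty, \label{4.4}
\end{align}
where $\|\Sigma\|$ is the total variation of $\Sigma$. For real
$\lambda_1<\lambda_2$,
\begin{equation} \label{4.5}
\Sigma((\lambda_1,\lambda_2])=\frac1\pi\lim_{\eta\downarrow0}
\lim_{\varepsilon\downarrow0}\int_{\lambda_1+\eta}^{\lambda_2+\eta}
d\lambda\,\Im(M(\lambda+i\varepsilon)).
\end{equation}
Finally, $\Im(M(z))\geq0$ for $z\in\bbC_+$, so $M$ is a Herglotz function. If
$\te_0'-\te_0$ and $\te_R'-\te_R$ are both nonzero modulo $\pi$, then $\Im(M(z))>0$
for $z\in\bbC_+$.
\end{theorem}
\begin{proof}
Let $z\in\rho(H_\te)$ and $c,d\in\bbC^2$, and suppose that $g\in\cN_w$ satisfies
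$\ga_\te g=Sd$. Since $V,\te,\te'$ are real, Lemma \ref{l2.1} applies to $K(z)c$ and
$\ol g$. In view of \eqref{2.3}, it gives
\begin{equation} \label{4.6}
(z-\ol w)\,(g,K(z)c)=(d,M(z)c)-(\ga_{\te'}g,c).
\end{equation}
We take first $g=\psi_n$, with $w=E_n$ and $d=0$, and then $g=K(w)d$, with
$w\in\rho(H_\te)$. The results are
\begin{equation} \label{4.7}
(\psi_n,K(z)c)=\frac{(v_n,c)}{E_n-z}, \qquad
M(z)-M(w)^*=(z-\ol w)K(w)^*K(z).
\end{equation}
Parseval's identity for $(K(w)d,K(z)c)$ combines them into
\begin{equation} \label{4.8}
M(z)-M(w)^*=\sum_{n\in\bbN}
\bigg(\frac{1}{E_n-z}-\frac{1}{E_n-\ol w}\bigg)v_nv_n^*.
\end{equation}
It remains to read off the assertions.

For $w=z\in\bbC_+$, \eqref{4.7} and \eqref{4.8} become
\begin{equation} \label{4.9}
\Im(M(z))=\Im(z)K(z)^*K(z)=\sum_{n\in\bbN}\frac{\Im(z)}{|E_n-z|^2}\,v_nv_n^*.
\end{equation}
This matrix is nonnegative. It is positive definite when $S$ is invertible, because
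$K(z)=P_\te(z)S$ is then injective. Taking the trace at $z=i$ shows that
\begin{equation} \label{4.10}
\sum_{n\in\bbN}\frac{\|v_n\|^2}{1+E_n^2}=\tr(\Im(M(i)))<\infty,
\end{equation}
which proves the bound in \eqref{4.4}.

Next, put $w=i$ in \eqref{4.8} and write $(E_n+i)^{-1}=(E_n-i)/(1+E_n^2)$. Using
\eqref{4.9} at the point $i$, we obtain \eqref{4.3} with
$\Xi=M(i)^*+i\Im(M(i))=\Re(M(i))$. The $n$th term of the series \eqref{4.3} is
$O\big(\|v_n\|^2/(1+E_n^2)\big)$, uniformly on compact subsets of $\rho(H_\te)$. So
$M$ is analytic by \eqref{4.10}.

Finally, for small $\eta>0$, the interval $J=[\lambda_1+\eta,\lambda_2+\eta]$
contains the same eigenvalues as $(\lambda_1,\lambda_2]$, and none at its endpoints.
Integrate \eqref{4.9}, with $z=\lambda+i\varepsilon$, over $\lambda\in J$. By
\eqref{4.10}, the terms with $E_n\notin J$ contribute $O(\varepsilon)$ in total.
Each of the finitely many other terms contributes $\pi v_nv_n^*$ in the limit
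$\varepsilon\downarrow0$. This proves \eqref{4.5}.
\end{proof}

\begin{remark}
The inversion formula in \cite[Theorem 4.6]{CGM10} is printed without the factor
$S_{\te'-\te}$. That factor is needed, as the case $S_{\te'-\te}=-I_2$ shows.
Expanding a Weyl--Titchmarsh function by means of Parseval's identity is a classical
idea, see \cite[Ch.\ II]{Ti62}. For an eigenfunction expansion of
Dirichlet-to-Neumann forms we refer to \cite[Sect.\ 4]{BA20}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Krein-Type Formula for Arbitrary Angles} \label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to complex $V$, $\te$, and $\te'$. Let $S^\dagger$ be the diagonal matrix
obtained from $S=S_{\te'-\te}$ by inverting its nonzero entries. Then $Q=SS^\dagger$
is the coordinate projection onto those endpoints at which the two boundary
conditions differ. The third principal result takes the following form:

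\begin{theorem}[{cf.\ \cite[Theorem 5.3]{CGM10}}] \label{t5.1}
Let $\te,\te'\in\bbC^2$ and $z\in\rho(H_\te)\cap\rho(H_{\te'})$. Then
\begin{align} \label{5.1}
\begin{split}
(H_{\te'}-zI)^{-1}&=(H_\te-zI)^{-1}
-\big[\ga_{\ol{\te'}}\,(H_\te^*-\ol zI)^{-1}\big]^*S^\dagger \\
&\hspace*{3cm}\times\big[\Lat(z)\big]^{-1}Q\,\big[\ga_{\te'}(H_\te-zI)^{-1}\big].
\end{split}
\end{align}
\end{theorem}
\begin{proof}
Given $h\in L^2$, let $u=G(z)h-(H_{\te'}-zI)^{-1}h$. Then $u\in\cN_z$, and
\begin{equation}
\ga_\te u=-\ga_\te(H_{\te'}-zI)^{-1}h, \quad \ga_{\te'}u=\ga_{\te'}G(z)h.
\end{equation}
At an endpoint where the entry of $S$ vanishes, the two traces agree up to sign, so
both of these vectors have a zero component there. Hence both are fixed by
$Q=SS^\dagger$, and \eqref{2.1} gives
\begin{equation}
u=P_\te(z)SS^\dagger\ga_\te u
=P_\te(z)S\,S^\dagger\big[\Lat(z)\big]^{-1}Q\,\ga_{\te'}G(z)h.
\end{equation}
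Substituting \eqref{3.1} for $P_\te(z)S$ yields \eqref{5.1}.
\end{proof}

\begin{remark}
The three formulas of \cite[Theorem 5.3]{CGM10} are the following instances of
\eqref{5.1}:
\begin{alignat*}{3}
&\te_0'\neq\te_0,\ \te_R'\neq\te_R\colon &\quad& Q=I_2,
&\quad& S^\dagger=S_{\te'-\te}^{-1};\\
&\te_0'=\te_0,\ \te_R'\neq\te_R\colon && Q=\diag(0,1),
&& S^\dagger=[\sin(\te_R'-\te_R)]^{-1}Q;\\
&\te_0'\neq\te_0,\ \te_R'=\te_R\colon && Q=\diag(1,0),
&& S^\dagger=[\sin(\te_0'-\te_0)]^{-1}Q.
\end{alignat*}
Here the inequalities are understood modulo $\pi$, as they must be for the inverses
to exist. The subscript $\te_0'-\te_0'$ in the first formula of
\cite[Theorem 5.3]{CGM10} is a misprint for $\te_0'-\te_0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Brief Comparison with Earlier Proofs} \label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{CGM10}, formula \eqref{3.2} is verified entry by entry from the Green's
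function. The Herglotz property is first proved for Neumann conditions, by extending
the operator to a map from $H^1((0,R))$ into its dual. It is then carried to other
angles by symplectic linear fractional transformations, and the linear term of the
representation is removed by high-energy asymptotics. The Krein-type formulas come
from a preliminary resolvent identity, proved for generic angles and extended by
continuity. None of these steps occurs above.

The shortest alternative known to us that covers complex data is to specialize the
theory of boundary triples for adjoint pairs \cite{Be23}, \cite{BMNW08},
\cite{MM02}. There one takes $\Gamma_0=\ga_\te$ and
$\Gamma_1=\ga_{\te+(\pi/2,\pi/2)}$, which is our case $S=I_2$. In that case,
Lemma \ref{l2.1} is the usual Green identity, and \eqref{3.1} and the second formula
in \eqref{4.7} are the standard identities for the $\ga$-field and the Weyl
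function. Subtracting two resolvents to obtain an element of $\cN_z$ is standard as
well. We claim no novelty for these mechanisms. The simplification is that three
further stages of that route disappear.

\smallskip
\noindent
$(i)$ \emph{Setting up the adjoint pair.} The abstract theory needs a second
operator, a second pair of traces, and a second $\ga$-field, belonging to $\ol V$
and $\ol\te$. It also needs the fact that the two reference operators are mutually
adjoint (condition (M) in \cite[Definition 2.1]{Be23}). Here there is one solution
operator, and the adjoint is the case $b=0$ of \eqref{3.3}.

\smallskip
\noindent
$(ii)$ \emph{Translating the second boundary condition.} The abstract theory encodes
$\ga_{\te'}f=0$ as a parameter relative to $\Gamma_0,\Gamma_1$. In general this is a
linear relation, or a pair of matrices as in \cite{AP05}, and the resulting formulas
must be converted back to $\Lat$. Lemma \ref{l2.1} involves $\ga_{\te'}$ from the
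start and yields $\Lat(z)S$ directly, whatever the rank of $S$.

\smallskip
\noindent
$(iii)$ \emph{Invoking the representation theorem.} The usual way to \eqref{4.3} is
to prove analyticity, apply the Nevanlinna--Herglotz theorem for matrix-valued
functions, and show separately that the linear term vanishes. Here analyticity, the
measure, its inversion formula, and the absence of a linear term are all read off
from the Parseval sum \eqref{4.8}.

\smallskip
The abstract theory applies far more widely, of course. Our argument uses that
$\cN_z$ is finite-dimensional, that $\tau$ is symmetric for the bilinear pairing,
and, in Theorem \ref{t4.3}, that the spectrum is discrete.

\end{document}
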